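\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Coll}{Coll}
\newcommand{\restrict}{\!\upharpoonright\!}
\newcommand{\forces}{\Vdash}
\newcommand{\PP}{\mathbb P}
\newcommand{\JJ}{\mathbb J}
\newcommand{\DD}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\an}{\mathbf{\Sigma}^1_1}
\newcommand{\eoc}{\hfill{\tiny Claim.}$\dashv$}

\title[Definable mad families on uncountable cardinals]{Analytic $\kappa$-mad families and higher Solovay models}
\author{Claude}
\date{Autonomous unpublished manuscript}

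\begin{document}

\begin{abstract}
Let $\kappa=\kappa^{<\kappa}$ be any uncountable cardinal. We show that there are no $\an$ $\kappa$-mad families in a forcing extension which preserves cofinalities and $\kappa^{<\kappa}=\kappa$. This can hold at all regular cardinals at once, together with GCH, and it answers a question of Horowitz and Shelah. In contrast, if $\kappa=\kappa^{<\kappa}$ is a successor cardinal then there always is a $\kappa$-mad family definable from a subset of $\kappa$. The same holds if $\kappa$ is weakly compact and $0^\#$ does not exist. We also show that for every regular uncountable $\kappa$, the $\kappa$-Solovay model over $L$ contains a $\kappa$-mad family.
\end{abstract}

\maketitle

\section{Introduction}

{\bf (A)} Let $\kappa$ be a regular cardinal. Two subsets of $\kappa$ are \emph{almost disjoint} if their intersection is bounded. An \emph{almost disjoint family} is a set of pairwise almost disjoint members of $[\kappa]^\kappa$, and it is \emph{$\kappa$-mad} if it is maximal and has at least $\kappa$ members. For $\kappa=\omega$, two theorems limit the definability of such families. Mathias \cite{Ma} proved that none is analytic, and T\"ornquist \cite{To} proved that Solovay's model has none at all.

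We study these theorems under the standard assumption of generalized descriptive set theory, that $\kappa=\kappa^{<\kappa}$ is uncountable. The closest earlier work is by Horowitz and Shelah. Starting from an indestructibly supercompact $\kappa$, they obtained a model with no $\an$ $\kappa$-mad families \cite{HS1}, and a model of ZF+DC$_\kappa$ with no $\kappa$-mad families \cite{HS2}. Both proofs use $\kappa$-complete ultrafilters on $\kappa$, so they say nothing about cardinals such as $\omega_1$. L\"ucke and M\"uller \cite{LM} and Schlutzenberg \cite{Sz} proved analogues of Mathias' theorem at limits of measurable cardinals, for definitions which may not use arbitrary subsets of $\kappa$ as parameters. Chan, Jackson and Trang \cite{CJT} studied the problem under determinacy.

Horowitz and Shelah asked \cite[Question 2]{HS1} for the consistency strength of having no $\an$ $\kappa$-mad families for some regular uncountable $\kappa$. We show that it is that of ZFC, even if we require $\kappa^{<\kappa}=\kappa$ and prescribe $\kappa$ in advance.

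\begin{theorem}\label{t.analytic}\

{\rm (1)} Let $\kappa=\kappa^{<\kappa}$ be uncountable. There is a $\kappa^+$-cc poset which adds no sequences of ordinals of length $<\kappa$, and forces that there are no $\an$ $\kappa$-mad families.

{\rm (2)} If ZFC is consistent, then so is ZFC + GCH + ``for every regular $\kappa$, there are no $\an$ $\kappa$-mad families''.
\end{theorem}

The proof, given in \S2, builds on the \emph{diagonal sequences} of \cite{To}. The idea there is that a name for a new member of an almost disjoint family can always be split into two alternatives whose sets of possible elements are almost disjoint. In \cite{To} this leads to a small proper ideal covering the family. We instead repeat the splitting along all of $2^{<\kappa}$, attach an ordinal to each node, and keep the ordinals attached to the nodes of a generic Souslin subtree.

One might hope to deduce Theorem \ref{t.analytic} from a model with no definable $\kappa$-mad families whatsoever. In \S3 we show that this is impossible.

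\begin{theorem}[ZF]\label{t.zf}
Let $\mu$ be an infinite wellordered cardinal. If there is a bijection between $\mathcal P(\mu)$ and $\kappa=\mu^+$, then there is a $\kappa$-mad family of cardinality $2^\kappa$.
\end{theorem}

For example, under CH there is an $\omega_1$-mad family in $L(\mathcal P(\omega_1))$.

Now let $\kappa$ be regular, let $\lambda>\kappa$ be inaccessible, and let $G$ be $\Coll(\kappa,{<}\lambda)$-generic over $V$. The \emph{$\kappa$-Solovay model over $V$} consists of the sets which in $V[G]$ are hereditarily definable from $\kappa$-sequences of ordinals. Schlicht \cite{Sc} showed that the perfect set property generalizes to this model. T\"ornquist's theorem does not.

\begin{theorem}\label{t.solovay}
Let $\kappa$ be regular and uncountable. The $\kappa$-Solovay model over $L$ contains a $\kappa$-mad family of cardinality $2^\kappa$. If $\kappa$ is not weakly Mahlo, the same is true over every ground model.
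\end{theorem}

For singular $\kappa$, Poveda and Thei \cite{PT} found a $\kappa$-mad family of size $\kappa$ in a different analogue of Solovay's model. Our last theorem concerns cardinals like those in \cite{HS2}.

\begin{theorem}\label{t.sharp}
If $\kappa$ is weakly compact and $L(\mathcal P(\kappa))$ contains no $\kappa$-mad family, then $0^\#$ exists.
\end{theorem}

\medskip

{\bf (B)} From now on $\kappa$ is regular and uncountable, and we work in ZFC unless stated otherwise. A \emph{tree on $2\times\kappa$} is a subset of $\bigcup_{\alpha<\kappa}2^\alpha\times\kappa^\alpha$ closed under restrictions. We write $[T]$ for the set of branches of length $\kappa$ and $p[T]$ for its projection to $2^\kappa$, which we identify with $\mathcal P(\kappa)$. The sets $p[T]$ are the $\an$ sets. As in \cite{To}, $t_*$ is the first coordinate of a node $t$, viewed as a set of ordinals.

Given a poset, consider the game in which two players build a decreasing $\kappa$-sequence of conditions. Even starts with the trivial condition and moves at all even stages, including limits, while Odd moves at odd stages. The poset is \emph{$\kappa$-strategically closed} if Even has a strategy which always allows her to move. Such posets add no sequences of ordinals of length $<\kappa$. An iteration of such posets with supports of size $<\kappa$ is $\kappa$-strategically closed, and so are its tails in the intermediate models. For this, and for the standard facts about Easton iterations and the L\'evy collapse, see \cite{Cu}.

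\section{$\an$ almost disjoint families}

Throughout this section we assume $\kappa^{<\kappa}=\kappa$. We will destroy the maximality of $p[T]$ in one of two ways, according to whether forcing adds new members to it. A similar division into cases is used for the Hurewicz dichotomy in \cite{LMS}.

\subsection{Diagonal trees}
The first two lemmas are standard. For the first, compare \cite[Lemma 2.7]{FKK}.

\begin{lemma}\label{l.abs}
Let $T$ be a tree on $2\times\kappa$ and let $X\subseteq\kappa$. The following statements are absolute between $V$ and its $\kappa$-strategically closed forcing extensions:
\begin{enumerate}
\item $X\in p[T]$;
\item $p[T]$ is an almost disjoint family;
\item $X$ is almost disjoint from every member of $p[T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a ground model tree is forced to have a branch of length $\kappa$, then it has one in $V$: play against Even's strategy, letting Odd decide longer and longer initial segments of the branch.

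Statement (1) and the negations of (2) and (3) each say that some tree from a fixed ground model family has such a branch. For example, two members of $p[T]$ which differ at $\gamma$ and have unbounded intersection are witnessed by two branches through $T$, together with an increasing $\kappa$-sequence of common elements. The requirements on this triple can be checked on its proper initial segments.
\end{proof}

\begin{lemma}\label{l.dom}
Let $W$ be an inner model of ZFC in which $\A$ is an almost disjoint family of size at least $\kappa$. If some $d\in\kappa^\kappa$ eventually dominates every member of $\kappa^\kappa\cap W$, then $\A$ is not maximal.
\end{lemma}

\begin{proof}
Fix in $W$ a sequence $(A_i)_{i<\kappa}$ of distinct members of $\A$. Choose $\xi_i\in A_i\setminus\bigcup_{j<i}A_j$ above $d(i)$. The $\xi_i$ are distinct. If $A\in\A$, then for all large $i$ we have $A\neq A_i$ and $\sup(A\cap A_i)\leq d(i)$, so $\xi_i\notin A$. Thus $\{\xi_i:i<\kappa\}$ is almost disjoint from $A$.
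\end{proof}

If $\sigma$ is a $\PP$-name for a subset of $\kappa$ and $q\in\PP$, put
$$
x(\sigma,q)=\{\beta<\kappa:(\exists r\leq q)\ r\forces\check\beta\in\sigma\}.
$$
The next lemma is the splitting step from \cite[\S3]{To}.

\begin{lemma}\label{l.split}
Suppose $p\forces\sigma\notin V$, and $(p,p)$ forces in $\PP\times\PP$ that the left and right copies of $\sigma$ are equal or almost disjoint. Then every $q\leq p$ has extensions $q^0,q^1$ such that $x(\sigma,q^0)\cap x(\sigma,q^1)$ is bounded.
\end{lemma}

\begin{proof}
There are two extensions of $q$ which disagree about the membership of some ordinal in $\sigma$. Extend this pair to a pair $(q^0,q^1)$ forcing the intersection of the two copies to be contained in some $\gamma<\kappa$. The two coordinates can be extended independently, so $x(\sigma,q^0)\cap x(\sigma,q^1)\subseteq\gamma$.
\end{proof}

\begin{definition}\label{d.diag}
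Let $T$ be a tree on $2\times\kappa$. A \emph{diagonal tree} in $T$ is a system of nodes $t_s\in T$ and ordinals $\beta_s<\kappa$, indexed by $s\in2^{<\kappa}$, such that for all $s,s'$:
\begin{enumerate}
\item if $s\subsetneq s'$ then $t_s\subsetneq t_{s'}$;
\item $\beta_s\in(t_{s'})_*$ if and only if $s\subseteq s'$.
\end{enumerate}
\end{definition}

By (2) the ordinals $\beta_s$ are distinct. For $b\in2^\kappa$, the set $A_b=\bigcup_{\alpha<\kappa}(t_{b\restrict\alpha})_*$ belongs to $p[T]$, and
\begin{equation}\tag{$*$}\label{eq.branch}
\beta_s\in A_b\iff s\subseteq b.
\end{equation}

We obtain diagonal trees by inserting Lemma \ref{l.split} into Silver's construction of a perfect subtree from a name for a new branch (see \cite{Lu} for the $\an$ version of that construction).

\begin{lemma}\label{l.diag}
Suppose that $p[T]$ is an almost disjoint family, and that some condition in a $\kappa$-strategically closed poset $\PP$ forces $p[T]\not\subseteq V$. Then there is a diagonal tree in $T$.
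\end{lemma}

\begin{proof}
Fix $p$ and names $\sigma,\nu$ such that $p$ forces $(\sigma,\nu)\in[T]$ and $\sigma\notin V$. Both $\PP$ and $\PP\times\PP$ are $\kappa$-strategically closed. By Lemma \ref{l.abs}, $p$ forces that $\sigma$ is unbounded, and the hypothesis of Lemma \ref{l.split} holds.

Fix a winning strategy for Even. By recursion on $\lh(s)$ we define $t_s$, $\beta_s$, conditions $q_s,r^0_s,r^1_s$ and an ordinal $\gamma_s<\kappa$. For each $s$, the conditions $q_{s\restrict\alpha}$ with $\alpha\leq\lh(s)$ will be Odd's moves in a partial play following the strategy.

Suppose everything is defined for the proper initial segments of $s$. If $s=\emptyset$, let $u=p$. If $s=w^\frown j$, let $u=r^j_w$. If $\lh(s)$ is a limit, let $u$ be Even's next move in the play along $s$. Choose $q_s\leq u$, $t_s$ and $\beta_s$ so that
\begin{itemize}
\item $\beta_s\geq\gamma_w$ and $\beta_s\geq\lh(t_w)$ for all $w\subsetneq s$;
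\item $\beta_s\in(t_s)_*$, and $q_s$ forces that $t_s$ is an initial segment of $(\sigma,\nu)$.
\end{itemize}
Then apply Lemma \ref{l.split} below Even's answer to $q_s$. This gives $r_s^0,r_s^1$ and $\gamma_s$ with $x(\sigma,r^0_s)\cap x(\sigma,r^1_s)\subseteq\gamma_s$.

Clause (1) of Definition \ref{d.diag} is immediate, and so is (2) when $s$ and $s'$ are comparable. Otherwise $s\supseteq w^\frown j$ and $s'\supseteq w^\frown(1-j)$ for some $w$ and $j$. Then $\beta_s\in x(\sigma,r_w^j)\setminus\gamma_w$, whereas $(t_{s'})_*\subseteq x(\sigma,r_w^{1-j})$. Hence $\beta_s\notin(t_{s'})_*$.
\end{proof}

\subsection{A generic Souslin subtree}
We use the following version $\JJ$ of Jech's forcing \cite{Je}. A condition is a nonempty set $a\subseteq2^{\leq\alpha}$, for some $\alpha=\hgt(a)<\kappa$, such that $|a|<\kappa$, $a$ is closed under initial segments, and every node of $a$ has an extension in $a$ of length $\alpha$. The nodes of length $\alpha$ are the \emph{top nodes}. We let $a'\leq a$ if $a'\cap2^{\leq\hgt(a)}=a$. Thus $|\JJ|=\kappa$. The union of the generic filter is a subtree $\Sigma$ of $2^{<\kappa}$ of height and cardinality $\kappa$.

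A \emph{marking} of $a$ is a function $m$ assigning to each $s\in a$ a top node $m(s)\supseteq s$. Write $(a',m')\leq(a,m)$ if $a'\leq a$ and $m'(s)\supseteq m(s)$ for all $s\in a$. If $a'\leq a$, then every marking of $a$ can be continued in this way to a marking of $a'$.

Suppose that $\delta<\kappa$ is a limit ordinal and $(a_i,m_i)_{i<\delta}$ is decreasing, with strictly increasing heights. For $s\in\bigcup_{i<\delta}a_i$ let $m_\delta(s)$ be the union of those $m_i(s)$ which are defined. Then
\begin{equation}\tag{$**$}\label{eq.limit}
a_\delta=\bigcup_{i<\delta}a_i\ \cup\ \Big\{m_\delta(s):s\in\bigcup_{i<\delta}a_i\Big\}
\end{equation}
is a condition. If we let $m_\delta$ fix the top nodes, then $(a_\delta,m_\delta)$ is a lower bound of the sequence. This remains true if we add one more cofinal branch of $\bigcup_{i<\delta}a_i$ as a top node.

It follows that $\JJ$ is $\sigma$-closed, since the terms of a decreasing $\omega$-sequence can be marked one after another. It is also $\kappa$-strategically closed, since Even can raise the height at each move and mark her own moves.

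The next lemma is the usual sealing argument.

\begin{lemma}\label{l.seal}
$\JJ$ forces that for every $Y\subseteq\Sigma$ of size $\kappa$ there is $s_0\in\Sigma$ such that every node of $\Sigma$ extending $s_0$ has an extension in $Y$.
\end{lemma}

\begin{proof}
Suppose $a_0$ forces that $\dot Y$ is a counterexample. Then it forces that every node of $\Sigma$ extends to a node of $\Sigma$ with no extension in $\dot Y$. Let $m_0$ be any marking of $a_0$. Since $\JJ$ adds no sequences of length $<\kappa$, given $(a_n,m_n)$ we can find $(a_{n+1},m_{n+1})\leq(a_n,m_n)$ of greater height such that, for every $s\in a_n$, the condition $a_{n+1}$ forces that $m_{n+1}(s)$ has no extension in $\dot Y$.

Define $a_\omega$ by \eqref{eq.limit}. It forces that none of its top nodes has an extension in $\dot Y$. Hence it forces $\dot Y\subseteq a_\omega$, although $|a_\omega|<\kappa$.
\end{proof}

We come to the main lemma. Its proof uses the fact that a tree and a branch through it can be built together without obstruction at limit stages, an idea which goes back to Kunen \cite{Ku}.

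\begin{lemma}\label{l.main}
Let $p[T]$ be an almost disjoint family and let $(t_s,\beta_s)$ be a diagonal tree in $T$. Then $\JJ$ forces that $X=\{\beta_s:s\in\Sigma\}$ has size $\kappa$ and is almost disjoint from every member of $p[T]$, as computed in the extension.
\end{lemma}

\begin{proof}
The $\beta_s$ are distinct, so $|X|=\kappa$. Suppose some condition forces that $(\sigma,\nu)\in[T]$ and that
$$
\dot Y=\{s\in\Sigma:\beta_s\in\sigma\}
$$
has size $\kappa$. Extend it to a condition $a_0$ which forces a particular $s_0\in a_0$ to be as in Lemma \ref{l.seal}. We can extend further so that the tree splits above $s_0$, and then so that a node on one side of the split is forced into $\dot Y$. So we may assume that $a_0$ contains incomparable nodes $s_1,u_0\supseteq s_0$, where $u_0$ is a top node and $a_0\forces s_1\in\dot Y$. Let $m_0$ be a marking of $a_0$.

In $V$ we build a decreasing sequence $(a_i,m_i)_{i<\kappa}$ and a strictly increasing sequence $(u_i)_{i<\kappa}$, where $u_i$ is a top node of $a_i$. Given $a_i$ and $u_i$, the choice of $s_0$ provides $a_{i+1}\leq a_i$ and $v_i\in a_{i+1}$ such that
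$$
v_i\supsetneq u_i,\qquad a_{i+1}\forces v_i\in\dot Y,\qquad a_{i+1}\text{ decides }(\sigma\restrict i,\nu\restrict i).
$$
Let $u_{i+1}$ be a top node of $a_{i+1}$ extending $v_i$, and continue the marking. At a limit $\delta$ use \eqref{eq.limit}, adding $u_\delta=\bigcup_{i<\delta}u_i$ as a top node.

The values decided for $(\sigma\restrict i,\nu\restrict i)$ form a branch through $T$ in $V$. Its first coordinate $A\in p[T]$ contains every ordinal which some $a_i$ forces into $\sigma$. In particular it contains $\beta_{s_1}$ and all the $\beta_{v_i}$. Let $b=\bigcup_{i<\kappa}u_i$. By \eqref{eq.branch}, $A_b$ contains all the $\beta_{v_i}$ but not $\beta_{s_1}$. So $A$ and $A_b$ are distinct members of $p[T]$ with $|A\cap A_b|=\kappa$, a contradiction.
\end{proof}

\subsection{The iteration}
Let $\DD$ be $\kappa$-Hechler forcing. Its conditions are pairs $(s,f)\in\kappa^{<\kappa}\times\kappa^\kappa$. We have $(s',f')\leq(s,f)$ if $s'\supseteq s$, $f'\geq f$ pointwise, and $s'(i)\geq f(i)$ whenever $\lh(s)\leq i<\lh(s')$. This poset is ${<}\kappa$-closed and adds a function eventually dominating the ground model.

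\begin{proof}[Proof of Theorem \ref{t.analytic}]
(1) Let $\PP$ be the iteration of length $\kappa^+$, with supports of size $<\kappa$, which uses $\JJ$ at even stages and $\DD$ at odd stages. It is $\kappa$-strategically closed. In particular $\JJ$ and $\kappa^{<\kappa}$ are the same in all intermediate models.

\medskip

{\bf Claim.} $\PP$ is $\kappa^+$-cc.

\medskip

{\it Proof of claim}: The \emph{stem} of $(s,f)\in\DD$ is $s$, and the stem of $a\in\JJ$ is $a$. Call $p\in\PP$ \emph{flat} if $p\restrict\alpha$ decides the stem of $p(\alpha)$ for each $\alpha$ in the support of $p$.

Given $p_0$, choose $p_{n+1}\leq p_n$ deciding the stems of all the $p_n(\alpha)$. This is possible because there are fewer than $\kappa$ of them. The stem of $p_n(\alpha)$ is then already decided by $p_{n+1}\restrict\alpha$. For each $\alpha$ in the union of the supports we obtain an $\omega$-sequence of stems in $V$. If $\alpha$ is even, let $p(\alpha)$ be the check name of a lower bound of this sequence in $\JJ$. If $\alpha$ is odd, let $p(\alpha)$ name the pair consisting of the union of the stems and the pointwise supremum of the second coordinates. By induction on $\alpha$, $p\restrict\alpha$ extends every $p_n\restrict\alpha$. So $p$ is a flat extension of $p_0$.

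There are only $\kappa$ stems, and $\kappa^{<\kappa}=\kappa$. By the $\Delta$-system lemma, among any $\kappa^+$ flat conditions there are two which have the same stems on the intersection of their supports. They are compatible, as we see by taking pointwise maxima at the Hechler coordinates.\eoc

\medskip

Let $G$ be $\PP$-generic, and suppose that in $V[G]$ the set $\A=p[T]$ is an almost disjoint family of size at least $\kappa$. By the claim there is an even $\alpha<\kappa^+$ such that $W=V[G_\alpha]$ contains $T$ and a $\kappa$-sequence of distinct members of $\A$. By Lemma \ref{l.abs}, $p[T]^W=\A\cap W$, and this is an almost disjoint family of size at least $\kappa$ in $W$.

If $\A\subseteq W$, then $\A$ is not maximal, by Lemma \ref{l.dom} applied to the Hechler function added at stage $\alpha+1$.

If $\A\not\subseteq W$, apply Lemma \ref{l.diag} in $W$ to the tail of the iteration. It gives a diagonal tree in $T$ which belongs to $W$. By Lemma \ref{l.main}, in $V[G_{\alpha+1}]$ some $X\in[\kappa]^\kappa$ is almost disjoint from every member of $p[T]$. By Lemma \ref{l.abs} this remains true in $V[G]$, so again $\A$ is not maximal.

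(2) Start from GCH, and take the Easton support class iteration which at each regular uncountable $\kappa$ forces with the poset from (1). That poset has a dense subset of size $\kappa^+$ when $2^\kappa=\kappa^+$. For regular $\kappa$, the part of the iteration below $\kappa$ has a dense subset of size at most $\kappa$. So the part up to and including stage $\kappa$ is $\kappa^+$-cc with a dense subset of size at most $\kappa^+$, and the remainder is $\kappa^+$-strategically closed. The usual factor argument now shows that ZFC, cofinalities and GCH are preserved. No subsets of $\kappa$ are added after stage $\kappa$, so the conclusion of (1) persists. The case $\kappa=\omega$ is Mathias' theorem.
\end{proof}

\begin{corollary}\label{c.levy}
There are no $\an$ $\omega_1$-mad families in the $\omega_1$-Solovay model.
\end{corollary}

\begin{proof}
Repeat the last part of the proof of (1), with $W$ an intermediate L\'evy extension satisfying CH. In $V[G]$ the set $\omega_1^{\omega_1}\cap W$ has size $\aleph_1$, so it is dominated by one function. The poset $\JJ$ is $\sigma$-closed and has size $\aleph_1$, so the tail of the collapse is equivalent to $\JJ\times\Coll(\omega_1,{<}\lambda)$. Thus both cases go through.
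\end{proof}

\section{Mad families in higher Solovay models}

We now construct definable $\kappa$-mad families. The combinatorial input is a form of Sierpi\'nski's onto mapping principle \cite{Si}; see \cite{IR} for its general theory.

\begin{definition}
An \emph{onto sequence} for $\kappa$ is a sequence $(f_\eta)_{\eta<\vartheta}$ of functions from $\kappa$ to $\kappa$, of any ordinal length, such that for each $X\in[\kappa]^\kappa$ there is $\eta<\vartheta$ with $f_\eta[X]=\kappa$.
\end{definition}

The next lemma is related to the theorem of Balcar and Vop\v enka \cite{BV} that $\mathcal P(\kappa)/[\kappa]^{<\kappa}$ is a collapsing algebra when $2^\kappa=\kappa^+$. Coding of initial segments was used to obtain a definable maximal family of functions in \cite{HS0}.

\begin{lemma}[ZF]\label{l.onto}
Suppose that $\kappa$ is regular, that there is a bijection between $\kappa$ and $\kappa^{<\kappa}$, and that there is an onto sequence for $\kappa$. Then there is a $\kappa$-mad family of cardinality $2^\kappa$, definable from the bijection and the sequence.
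\end{lemma}

\begin{proof}
From the bijection we obtain a map $g:\kappa\to[\kappa]^{<\kappa}$ taking each value $\kappa$ times. By coding the branches of $2^{<\kappa}$, we also obtain an almost disjoint family $\mathcal B$ of cardinality $2^\kappa$. Let $(f_\eta)_{\eta<\vartheta}$ be the onto sequence, and put
$$
\mathcal C_\eta=\{A\in[\kappa]^\kappa:(\forall\beta\in A)\ g(f_\eta(\beta))=A\cap\beta\}.
$$
Two members of $\mathcal C_\eta$ agree below any common element. Hence $\mathcal C_\eta$ is an almost disjoint family.

Every $X\in[\kappa]^\kappa$ has a subset in some $\mathcal C_\eta$. Indeed, if $f_\eta[X]=\kappa$, then $g\circ f_\eta$ takes each value unboundedly often on $X$. So for $i<\kappa$ we may let $\beta_i$ be the least element of $X$ which lies above all earlier $\beta_j$ and satisfies $g(f_\eta(\beta_i))=\{\beta_j:j<i\}$. Then $\{\beta_i:i<\kappa\}\in\mathcal C_\eta$.

By recursion on $\eta$, let $\A_\eta$ consist of those members of $\mathcal C_\eta$ which are almost disjoint from every member of $\mathcal B\cup\bigcup_{\eta'<\eta}\A_{\eta'}$. Then
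$$
\A=\mathcal B\cup\bigcup_{\eta<\vartheta}\A_\eta
$$
is an almost disjoint family of cardinality $2^\kappa$. Given $X\in[\kappa]^\kappa$, take $\eta$ and $A\in\mathcal C_\eta$ with $A\subseteq X$. Either $A\in\A_\eta$, or $A$ has unbounded intersection with an earlier member of $\A$. In both cases $X$ has unbounded intersection with a member of $\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.zf}]
Since $\mathcal P(\mu\times\mu)$ can be wellordered, we can choose surjections $e_\beta:\mu\to\beta$ for $0<\beta<\kappa$. It follows that $\kappa$ is regular. Also $|\kappa^\mu|=|2^{\mu\times\mu}|=\kappa$, and hence $|\kappa^{<\kappa}|=\kappa$.

Sierpi\'nski's argument now gives an onto sequence. Enumerate $\kappa^\mu$ as $(h_\gamma)_{\gamma<\kappa}$. For $\eta<\mu$ let $f_\eta(0)=0$, and let $f_\eta(\beta)=h_{e_\beta(\eta)}(\eta)$ for $\beta>0$. Suppose that no $f_\eta$ maps $X\in[\kappa]^\kappa$ onto $\kappa$. Choose $\gamma$ such that $h_\gamma(\eta)=\min(\kappa\setminus f_\eta[X])$ for all $\eta<\mu$. Take $\beta\in X$ above $\gamma$, and $\eta$ with $e_\beta(\eta)=\gamma$. Then $f_\eta(\beta)=h_\gamma(\eta)$, a contradiction. So Lemma \ref{l.onto} applies.
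\end{proof}

\begin{corollary}[ZF]\label{c.inacc}
If $\kappa$ is regular and uncountable, $|\kappa^{<\kappa}|=\kappa$, and there is no $\kappa$-mad family, then $\kappa$ is a limit cardinal, and so is inaccessible in $L$.
\end{corollary}

\subsection{The L\'evy collapse}
Let $\lambda>\kappa$ be inaccessible, and let $G$ be $\Coll(\kappa,{<}\lambda)$-generic over $V$. In $V[G]$ we have $\kappa^{<\kappa}=\kappa$. We need two known facts.

\medskip

{\bf Fact 1.} In $V[G]$, $\diamondsuit(S)$ holds for every stationary $S\subseteq\kappa$.

\medskip

Indeed, $S$ lies in some $V[G_\alpha]$, and $V[G]$ is obtained from that model by adding a Cohen subset of $\kappa$ and then forcing with a ${<}\kappa$-closed poset. The first step adds a $\diamondsuit(S)$-sequence, and the second preserves it.

\medskip

{\bf Fact 2} (Inamdar and Rinot \cite[Theorem C(4)]{IR}){\bf.} Suppose that $S\subseteq\kappa$ is stationary, that $S\cap\delta$ is nonstationary in $\delta$ for every regular uncountable $\delta<\kappa$, and that $\diamondsuit(S)$ holds. Then there is an onto sequence for $\kappa$ of length $\kappa$.

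\medskip

The following theorem includes Theorem \ref{t.solovay}, because in $L$ hypothesis (2) holds with $\theta=\kappa^+$, by Jensen \cite{Jn}.

\begin{theorem}\label{t.levy}
Assume that one of the following holds in $V$:
\begin{enumerate}
\item $\kappa$ is not weakly Mahlo;
\item for some regular $\theta$ with $\kappa\leq\theta<\lambda$, there is a nonreflecting stationary set $E\subseteq\theta$ of ordinals of cofinality $\omega$.
\end{enumerate}
Then in $V[G]$ there is a $\kappa$-mad family of cardinality $2^\kappa$ which is definable from a subset of $\kappa$.
\end{theorem}

\begin{proof}
By the two facts and Lemma \ref{l.onto}, it suffices to find in $V[G]$ a stationary $S\subseteq\kappa$ which reflects at no regular cardinal. In case (1), take a club containing no regular cardinals.

In case (2), $E$ remains stationary in $\theta$ because the forcing is $\sigma$-closed. In $V[G]$ fix a continuous, increasing and cofinal $c:\kappa\to\theta$. Then $S=c^{-1}[E]$ is stationary. If $\delta<\kappa$ has uncountable cofinality, then $V$ contains a club in $c(\delta)$ disjoint from $E$. Its preimage under $c$ is a club in $\delta$ disjoint from $S$.
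\end{proof}

Some hypothesis is needed in Theorem \ref{t.levy}. To see this, we transfer the ultrafilter argument of \cite{HS1,HS2} to the L\'evy collapse, along the lines of \cite{To}.

\begin{theorem}
Suppose that $\kappa$ is measurable in $V[G_\alpha]$ for unboundedly many $\alpha<\lambda$, as happens when $\kappa$ is indestructibly supercompact. Then the $\kappa$-Solovay model contains no $\kappa$-mad family.
\end{theorem}

\begin{proof}
In $V[G]$, let $\A=\{A:\varphi(A,z)\}$ be an almost disjoint family, where $z$ is a $\kappa$-sequence of ordinals, and let $(A_i)_{i<\kappa}$ be distinct members of $\A$. Choose $W=V[G_\alpha]$ containing $z$ and this sequence, with $\kappa$ measurable in $W$. In $W$ take nonprincipal $\kappa$-complete ultrafilters $U$ and $U_i$ on $\kappa$ with $A_i\in U_i$, and let
$$
D=\{Y\subseteq\kappa:\{i:Y\in U_i\}\in U\}.
$$
A member of $\A\cap W$ belongs to at most one $U_i$, so it is not in $D$. In $V[G]$, $D$ has size $\kappa$ and is closed under intersections of fewer than $\kappa$ sets. So there is $X\in[\kappa]^\kappa$ such that $X\setminus Y$ is bounded for all $Y\in D$. This $X$ is almost disjoint from every member of $\A\cap W$.

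Let $A\in\A\setminus W$. Then $A=\sigma_g$, where $g$ is $W$-generic for a bounded part $\mathbb Q$ of the remaining collapse. By homogeneity, some $p\in g$ forces that $\sigma\notin W$ and that $\Coll(\kappa,{<}\lambda)$ forces $\varphi(\sigma,z)$. By absorption, every extension of $(p,p)$ lies in a $W$-generic $g_0\times g_1\in V[G]$ such that $V[G]$ is a $\Coll(\kappa,{<}\lambda)$-extension of both $W[g_0]$ and $W[g_1]$. Then $\sigma_{g_0},\sigma_{g_1}\in\A$. Hence Lemma \ref{l.split} applies in $W$, and the conditions $q$ with $x(\sigma,q)\notin D$ are dense below $p$. For such a $q\in g$ we have $A\subseteq x(\sigma,q)$, so $A\cap X$ is bounded.
\end{proof}

\subsection{Weakly compact cardinals}
A weakly compact $\kappa$ has no onto sequence of length $\kappa$. If $0^\#$ does not exist, however, we can find a definable one of length $\kappa^+$. The proof uses Ulam's matrix argument, Todorcevic's walks \cite{Td}, and two results of Kunen (see \cite[\S\S19, 21]{Ka} and \cite[Chapter 18]{Je2}).

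\medskip

{\bf Fact 3.} If $\kappa$ is weakly compact and $(\kappa^+)^L<\kappa^+$, then $0^\#$ exists.

\medskip

{\bf Fact 4.} Suppose $L_\alpha\models\mathrm{ZFC}^-$ and $D$ is a weakly amenable, $L_\alpha$-normal ultrafilter on $\mathcal P(\kappa)\cap L_\alpha$, where $\kappa<\alpha$. If every countable subfamily of $D$ has nonempty intersection, then $(L_\alpha,D)$ is iterable, and $0^\#$ exists.

\begin{proof}[Proof of Theorem \ref{t.sharp}]
Assume that $0^\#$ does not exist, so that $(\kappa^+)^L=\kappa^+$. By Lemma \ref{l.onto}, it suffices to find an onto sequence in $L(\mathcal P(\kappa))$.

For $\kappa\leq\xi<\kappa^+$, let $e_\xi$ be the $<_L$-least bijection from $\kappa$ to $\xi$. For $0<\xi<\kappa^+$, let $C_\xi$ be the $<_L$-least closed cofinal subset of $\xi$ of order type at most $\kappa$. The \emph{walk} from $\alpha$ to $\zeta\leq\alpha$ is given by $w_0(\zeta,\alpha)=\alpha$ and
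$$
w_{n+1}(\zeta,\alpha)=\min(C_{w_n(\zeta,\alpha)}\setminus\zeta)
$$
until $\zeta$ is reached, after which it is constant.

Let $S=\{\gamma\in(\kappa,\kappa^+):\cf(\gamma)=\kappa\}$. If $\gamma\in S$ and $\xi>\gamma$, then $C_\xi\cap\gamma$ has order type $<\kappa$ and so is bounded in $\gamma$. Thus for each $\alpha>\gamma$ there is $\varepsilon(\gamma,\alpha)<\gamma$ such that the walk from $\alpha$ to $\zeta$ passes through $\gamma$ whenever $\varepsilon(\gamma,\alpha)<\zeta\leq\gamma$.

For each $\zeta<\kappa^+$ there is $\eta<\kappa$ such that $\{\gamma\in S:e_\gamma(\eta)=\zeta\}$ is stationary. Fix $\eta^*$ which works for $\kappa^+$ many $\zeta$, and fix $\zeta^*\in[\kappa,\kappa^+)$ above $\kappa$ of them. Define $\pi:\kappa^+\to\kappa$ by $\pi(\gamma)=e_{\zeta^*}^{-1}(e_\gamma(\eta^*))$, with value $0$ where this is undefined. Then
$$
Y=\{i<\kappa:S\cap\pi^{-1}\{i\}\text{ is stationary}\}
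$$
has size $\kappa$. Choose $h_n:\kappa\to\kappa$, for $n<\omega$, such that every member of $\kappa^\omega$ equals $(h_n(i))_{n<\omega}$ for some $i\in Y$.

The functions $h_n\circ f$, for $n<\omega$ and $f\in\kappa^\kappa\cap L$, can be listed in a wellordered sequence in $L(\mathcal P(\kappa))$. We show that it is an onto sequence. Fix $X\in[\kappa]^\kappa$, and write $c_n(\zeta,\alpha)=\pi(w_n(\zeta,\alpha))$.

\medskip

{\bf Claim 1.} There are an unbounded $E\subseteq\kappa^+$ and functions $F_{n,\zeta}\in\kappa^\kappa\cap L$ such that $c_n(\zeta,\alpha)\in F_{n,\zeta}[X]$ whenever $n<\omega$, $\alpha\in E$ and $\kappa\leq\zeta<\alpha$.

\medskip

{\it Proof of claim}: Consider any $\alpha\in S$ above $\zeta^*$ with $L_\alpha\prec L_{\kappa^+}$. By weak compactness, there is a $\kappa$-complete filter $U$ which contains $X$ and all cobounded sets, and measures every subset of $\kappa$ in $L_\alpha$. The ultrapower of $L_\alpha$ by $U$, formed with functions in $L_\alpha$, is wellfounded. It gives an elementary $j:L_\alpha\to L_{\alpha'}$ with critical point $\kappa$. Let $l\in L_\alpha$ represent $\kappa$.

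If $\mathcal P(\kappa)\cap L_{\alpha'}\subseteq L_\alpha$, then
$$
\{Z:\kappa\in j(Z)\}=\{Z\in\mathcal P(\kappa)\cap L_\alpha:l^{-1}[Z]\in U\}
$$
satisfies the hypotheses of Fact 4, which is impossible. So $L_{\alpha'}$ has a subset of $\kappa$ outside $L_\alpha$, and by condensation $(\kappa^+)^{L_{\alpha'}}>\alpha$. Therefore $L_{\alpha'}$ correctly computes $e_\xi$ and $C_\xi$ for $\xi\leq\alpha$, and it contains the function $(n,\zeta)\mapsto c_n(\zeta,\alpha)$ on $\omega\times\alpha$. Let $g\in L_\alpha$ represent this function.

By Fodor's lemma, the pair $(g,l)$ is the same for all $\alpha$ in some stationary set $E$. For $n<\omega$ and $\kappa\leq\zeta<\kappa^+$, put
$$
F_{n,\zeta}(\beta)=g(\beta)\big(n,\otp(e_\zeta[l(\beta)])\big)
$$
if this is an ordinal below $\kappa$, and $F_{n,\zeta}(\beta)=0$ otherwise. These functions are in $L$. Suppose $\alpha\in E$ and $\kappa\leq\zeta<\alpha$, and let $U$ and $j$ be as chosen for $\alpha$. Then $e_\zeta\in L_\alpha$, and $j(e_\zeta)[\kappa]=j[\zeta]$ has order type $\zeta$. By \L o\'s's theorem, $F_{n,\zeta}$ takes the value $c_n(\zeta,\alpha)$ on a set in $U$, and this set meets $X$.\eoc

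\medskip

{\bf Claim 2.} There is $\zeta$ such that $Y\subseteq\bigcup_{n<\omega}F_{n,\zeta}[X]$.

\medskip

{\it Proof of claim}: For $\gamma\in S$, let $\alpha_\gamma$ be the least member of $E$ above $\gamma$. For each $i\in Y$, Fodor's lemma gives $\varepsilon_i$ such that $\varepsilon(\gamma,\alpha_\gamma)=\varepsilon_i$ for unboundedly many $\gamma\in S\cap\pi^{-1}\{i\}$. Take $\zeta\in[\kappa,\kappa^+)$ above all the $\varepsilon_i$. Given $i\in Y$, choose such a $\gamma$ above $\zeta$. The walk from $\alpha_\gamma$ to $\zeta$ passes through $\gamma$, so $c_n(\zeta,\alpha_\gamma)=i$ for some $n$. By Claim 1, $i\in F_{n,\zeta}[X]$.\eoc

\medskip

Fix $\zeta$ as in Claim 2. Suppose that for each $n$ there is $\tau_n<\kappa$ outside $(h_n\circ F_{n,\zeta})[X]$. Choose $i\in Y$ with $h_n(i)=\tau_n$ for all $n$. Then $i$ lies in none of the sets $F_{n,\zeta}[X]$, contradicting Claim 2. So some $h_n\circ F_{n,\zeta}$ maps $X$ onto $\kappa$.
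\end{proof}

\section{Some open problems}

Under CH, the proof of Theorem \ref{t.zf} gives an $\omega_1$-mad family which is a countable union of sets definable over $H(\omega_2)$ with parameters. By Theorem \ref{t.analytic}, this cannot be improved to $\an$. We do not know the optimal complexity.

\begin{problem}
Does CH imply that some $\omega_1$-mad family is definable over $H(\omega_2)$ with parameters? Can it be taken to be $\mathbf{\Pi}^1_1$?
\end{problem}

Corollary \ref{c.inacc} and \cite{HS2} place the answer to the next problem between an inaccessible and a supercompact cardinal. Theorem \ref{t.sharp} suggests that the lower bound is not sharp.

\begin{problem}
What is the consistency strength of ZF + DC$_\kappa$ + ``there are no $\kappa$-mad families'', for an uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$?
\end{problem}

Finally, the forcing of \S2 adds $\kappa$-Souslin trees, and so it is not suited to preserving weak compactness.

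\begin{problem}
What is the consistency strength of a weakly compact $\kappa$ with no $\an$ $\kappa$-mad families?
\end{problem}

\end{document}
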